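\documentclass[reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\td}{\tilde{D}}
\newcommand{\tC}{\tilde{C}}
\newcommand{\tX}{\tilde{X}}
\newcommand{\tQ}{\tilde{Q}}
\DeclareMathOperator{\cy}{Cay}

\title[A short proof of the FFTP for Dyer groups]{A short proof of the falsification by fellow-traveller property for Dyer groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Howarth's theorem that Dyer groups have the falsification by fellow-traveller property (FFTP), for the same generating set and with the same constant. The argument works directly from the presentation. Apart from basic facts on Coxeter groups, it uses only the finiteness theorem of Brink and Howlett. It also applies to the standard generating set, for which the finiteness of the number of cone types had been left open.
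\end{abstract}

\maketitle

\section{Introduction}

\textit{Dyer groups} originate in \cite{Dyer}. They are defined like Coxeter groups, except that a generator may have any order, provided that its relations with the other generators are all commutations. The class therefore contains Coxeter groups and graph products of cyclic groups, and the solution to the word problem shared by these two families extends to all of it \cite{PaS}.

Both families also have finitely many \textit{cone types} for their standard generators \cite{BH,LMW}. This finiteness condition goes back to Cannon \cite{Cannon} and makes the language of geodesics regular. One way to establish it is the \textit{falsification by fellow-traveller property (FFTP)} of Neumann and Shapiro \cite{NS}, which asks that every non-geodesic path be uniformly close to a shorter one with the same endpoints. The FFTP depends on the generating set. Noskov proved it for Coxeter systems \cite{Noskov}.

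Howarth \cite{Howarth} recently proved the FFTP for every Dyer group $D$, with respect to the set $X_S$ obtained from the standard generating set $X^{\pm1}$ by adding the non-trivial powers of the generators of finite order. Our aim is a simpler proof of that theorem. Below, $Q$ denotes the Parallel Wall constant of the Coxeter subgroup $C\leq D$ generated by the standard generators of order $2$, and $\tQ$ denotes the corresponding constant for Howarth's infinite-vertex double $\td$.

\begin{maintheorem}[Theorem \ref{thm:XS} and Lemma \ref{lemma:constants}] \label{thm:intro-XS}
For every Dyer group $D$, the pair $(D,X_S)$ has the FFTP with constant $2Q+2$. Moreover $Q\leq\tQ$, so it has the FFTP with constant $2\tQ+2$.
\end{maintheorem}

One further paragraph of proof gives the following result. It implies that $(D,X^{\pm1})$ has finitely many cone types, which settles the problem raised at the end of \cite{Howarth}.

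\begin{maintheorem}[Theorem \ref{thm:standard}] \label{thm:intro-standard}
For every Dyer group $D$, the pair $(D,X^{\pm1})$ has the FFTP.
\end{maintheorem}

The proof in \cite{Howarth} rests on Genevois' theory of mediangle graphs \cite{Genevois} and passes through two intermediate theorems: a Parallel Wall Theorem for Dyer groups, and an isomorphism between Cayley graphs of $D$ and $\td$. We need none of these three ingredients, and we do not reprove them. Instead, we read hyperplanes off the presentation and take a shortest subpath that uses more edges of some hyperplane $H$ than necessary. Every other hyperplane met by this subpath shares a relator cycle with $H$. Consequently, as we move along the subpath, the reflection of $H$ seen from the current vertex changes in only one way: an involution $t$ becomes $sts$, where $s$ is a generator of $C$ and $st$ has finite order. Such steps preserve the set of elementary reflections of $C$, which is finite by Brink and Howlett \cite{BH}. Reflecting the subpath therefore shortens it and moves it by a bounded amount. The theorem of Brink and Howlett concerns Coxeter groups only, and is an input to \cite{Howarth} as well.

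Several ideas are borrowed, although we prove what we use of them. Our hyperplanes are modelled on those of \cite{Genevois}. The exponent sums along them are a version of Dyer's reflection cocycle \cite{Dyer}, \cite[Section 3]{PaS}; compare also the systems of metrics in \cite[Section 3]{CG}. Computations like those of Lemma \ref{lemma:reflections} appear in \cite[Section 3]{Howarth}, and Lemma \ref{lemma:elementary} is part of the known recursive description of elementary roots \cite{BH}, \cite[Section 4.7]{BB}. The final step, shortening a path by reflecting it, is Noskov's, in the form adapted to Dyer groups by Howarth. What is new is the direct route to that step, namely Proposition \ref{prop:key}.

Section \ref{sec:background} fixes notation and states the results we quote. Section \ref{sec:hyperplanes} introduces hyperplanes and proves Proposition \ref{prop:key}. Both theorems are deduced in Section \ref{sec:fftp}.

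\section{Background and preliminary notions} \label{sec:background}

\subsection{Coxeter groups and walls}

Let $(W,S)$ be a Coxeter system with $S$ finite. A \textit{reflection} is a conjugate of an element of $S$. The \textit{wall} of a reflection $t$ consists of the edges $\{w,ws\}$ of $\cy(W,S)$ with $wsw^{-1}=t$. Their endpoints form the set
\[
M_t:=\{w\in W \mid w^{-1}tw\in S\}.
\]
Deleting these edges leaves two connected components, which are exchanged by left multiplication by $t$ \cite[Chapter 3]{Davis}. We call their vertex sets the \textit{sides} of $t$.

\begin{definition}
A reflection $t$ is \textit{elementary} if no wall separates $1$ from $M_t$, that is, if every side of a reflection which contains $1$ also meets $M_t$.
\end{definition}

In the language of \cite{BH}, this says that the positive root of $t$ dominates no other positive root. Every $s\in S$ is elementary, since $1\in M_s$.

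\begin{theorem}[{\cite[Theorem 2.8]{BH}}] \label{thm:BH}
The system $(W,S)$ has finitely many elementary reflections.
\end{theorem}

This is the Parallel Wall Theorem for Coxeter groups; see \cite{KT} for a recent geometric proof. The \textit{Parallel Wall constant} is
\[
Q(W,S):=\max\{d(1,M_t) \mid t \text{ elementary}\},
\]
where $\max\emptyset=0$. An elementary reflection can thus be written $wsw^{-1}$ with $s\in S$ and $w$ of length at most $Q(W,S)$, so its length is at most $2Q(W,S)+1$.

\subsection{Dyer groups}

Let $\GG$ be a finite simplicial graph with labels $m\colon E(\GG)\to\NN_{\geq2}$ and $f\colon V(\GG)\to\NN_{\geq2}\cup\{\infty\}$, such that both endpoints of any edge $e$ with $m(e)\geq3$ are labelled $2$. Write $[a,b]_m$ for the alternating word $aba\cdots$ with $m$ letters.

\begin{definition}
The \textit{Dyer group} $D=D(\GG,m,f)$ has generators $X=\{x_v\mid v\in V(\GG)\}$ and relators
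\[
x_v^{f(v)} \quad (f(v)<\infty), \qquad [x_u,x_v]_{m(e)}\,[x_v,x_u]_{m(e)}^{-1} \quad (e=\{u,v\}\in E(\GG)).
\]
Relators of the second kind are called \textit{dihedral}. We consider the generating sets
\[
X^{\pm1}:=X\cup X^{-1} \quad\text{and}\quad X_S:=X^{\pm1}\cup\{x_v^\alpha \mid 0<\alpha<f(v)<\infty\}.
\]
\end{definition}

Put $\ZZ_q:=\ZZ/q\ZZ$ for finite $q$, and $\ZZ_\infty:=\ZZ$. Let $X_2:=\{x_v\mid f(v)=2\}$ and $C:=\langle X_2\rangle$. Killing the generators outside $X_2$ defines a retraction onto the Coxeter group of the subgraph spanned by the vertices labelled $2$, so $(C,X_2)$ is a Coxeter system. We set
\[
Q:=Q(C,X_2).
\]
If $f(v)\neq2$, the exponent sum of $x_v$ is a homomorphism $D\to\ZZ_{f(v)}$. These maps together show that each $x_v$ has order $f(v)$ and that the subgroups $\langle x_v\rangle$ have pairwise trivial intersections.

\subsection{Cone types and the FFTP}

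Let $G$ be a group with a finite symmetric generating set $A$, word length $|\cdot|$ and word metric $d$. For a path $\gamma=(g_0,\dots,g_n)$ in $\cy(G,A)$, set $\gamma(k):=g_{\min(k,n)}$ for all integers $k\geq0$.

\begin{definition}
The pair $(G,A)$ has the \textit{FFTP with constant $\kappa$} if, for each non-geodesic path $\gamma$, some shorter path $\delta$ with the same endpoints satisfies $d(\gamma(k),\delta(k))\leq\kappa$ for all $k$.
\end{definition}

The \textit{cone type} of $g\in G$ is the set of $h\in G$ with $|gh|=|g|+|h|$, and $(G,A)$ is a \textit{Cannon pair} if there are finitely many such sets. A pair with the FFTP is a Cannon pair \cite[Proposition 4.1]{NS}. We use this only for Corollary \ref{cor:cannon}.

\section{Hyperplanes in Dyer groups} \label{sec:hyperplanes}

In this section $A$ is either $X_S$ or $X^{\pm1}$, and all paths lie in $\cy(D,A)$.

\subsection{Reflections and traces}

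An edge traversed from $g$ to $gx_v^\alpha$ lies in the coset $g\langle x_v\rangle$. Its \textit{exponent} is $\alpha\in\ZZ_{f(v)}$ and its \textit{reflection} is $gx_vg^{-1}$. The reflection depends only on the coset, and need not be an involution. A \textit{dihedral cycle} is a closed path that spells a dihedral relator. If it has length $2m$, its $k$-th and $(k+m)$-th edges are \textit{opposite}.

\begin{definition}
Declare two unoriented edges to be related if they lie in the same coset $g\langle x_v\rangle$ or are opposite in a dihedral cycle. The classes of the equivalence relation so generated are the \textit{hyperplanes}. Two distinct hyperplanes are \textit{transverse} if some dihedral cycle has an edge in each.
\end{definition}

\begin{lemma} \label{lemma:reflections}
All edges of a hyperplane $H$ have the same reflection $\rho_H$. If $H$ and $K$ are transverse, then either $\rho_H$ and $\rho_K$ commute, or they are involutions whose product has finite order.
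\end{lemma}

\begin{proof}
Consider a dihedral cycle of length $2m$ which starts at $g$ with the letters $x_u,x_v$. If $m=2$, its edges have alternately the reflections $gx_ug^{-1}$ and $gx_vg^{-1}$, and these commute. If $m\geq3$, then $x_u^2=x_v^2=(x_ux_v)^m=1$, and the reflection of the $k$-th edge is the involution $g(x_ux_v)^{k-1}x_ug^{-1}$, which lies in the finite group $g\langle x_u,x_v\rangle g^{-1}$. In both cases opposite edges have the same reflection, and both claims follow.
\end{proof}

Let $f(H)$ be the order of $\rho_H$, so that the edges of $H$ have exponents in $\ZZ_{f(H)}$. The \textit{trace} $\gamma_H$ of a path $\gamma$ on $H$ is the sequence of exponents of those edges of $\gamma$ that lie in $H$. We write $c_H(\gamma)\in\ZZ_{f(H)}$ for its sum.

\begin{lemma} \label{lemma:sums}
Let $\gamma$ be a path and $H$ a hyperplane.
\begin{enumerate}[label=(\roman*)]
\item \label{item:endpoints} The sum $c_H(\gamma)$ depends only on the initial and terminal vertices of $\gamma$.
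\item \label{item:transverse} If the first and last edges of $\gamma$ lie in $H$, then every hyperplane $K\neq H$ with $c_K(\gamma)\neq0$ is transverse to $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{item:endpoints} Spelling out each label $x_v^\alpha$ in the letters $x_v^{\pm1}$ replaces an edge by a path in the same coset and preserves $c_H$. So it suffices to check that $c_H$ vanishes on backtracks and on closed paths spelling a relator. This is clear for backtracks. A path spelling $x_v^{f(v)}$ stays in one hyperplane and has sum $f(v)=0$ in $\ZZ_{f(v)}$. In a dihedral cycle, opposite edges lie in the same hyperplane and have exponents $1$ and $-1$.

\ref{item:transverse} Each coset $g\langle x_v\rangle$ spans a connected subgraph. By the definition of a hyperplane, the edges of $H$ together with the dihedral cycles having an edge in $H$ therefore form a connected subgraph. Join the endpoints of $\gamma$ by a path in this subgraph. By \ref{item:endpoints}, applied to $K$, this path has an edge in $K$. That edge is not in $H$, so it lies on one of the dihedral cycles.
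\end{proof}

\subsection{Following a reflection along a path}

We need one lemma on Coxeter groups.

\begin{lemma} \label{lemma:elementary}
Let $t$ be an elementary reflection of a Coxeter system $(W,S)$, and let $s\in S$. If $st$ has finite order, then $sts$ is elementary.
\end{lemma}

\begin{proof}
Suppose not. Translating by $s$, we find a side $U$ of some reflection which contains $s$ and misses $sM_{sts}=M_t$. As $t$ is elementary, $1\notin U$. The only wall containing the edge $\{1,s\}$ is that of $s$, so $U$ is a side of $s$. Since $U$ is connected and misses $M_t$, it lies in a side $U'$ of $t$, and $U\neq U'$ because $U'$ meets $M_t$. Hence
\[
tU\subsetneq tU'=W\setminus U'\subseteq W\setminus U=sU.
\]
Thus $stU\subsetneq U$, which is impossible if $st$ has finite order.
\end{proof}

The set of $\alpha\in\ZZ_{f(v)}$ with $x_v^\alpha\in A$ depends only on $f(v)$; call these exponents \textit{admissible}. A sequence of admissible exponents is \textit{reduced} if no shorter one has the same sum. In particular, a non-empty reduced sequence has non-zero sum. A sequence is \textit{critical} if it is not reduced, but each of its proper consecutive subsequences is.

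\begin{proposition} \label{prop:key}
Let $\gamma=(g_0,\dots,g_n)$ be a non-geodesic path. There are a subpath $\gamma'=(g_i,\dots,g_j)$ and a hyperplane $H$ with the following properties, where $t_k:=g_k^{-1}\rho_Hg_k$.
\begin{enumerate}[label=(\roman*)]
\item \label{item:critical} The first and last edges of $\gamma'$ lie in $H$, and the trace $\gamma'_H$ is critical.
\item \label{item:small} If $f(H)=2$, then $t_i,\dots,t_j$ are elementary reflections of $(C,X_2)$. Otherwise, $t_i=\dots=t_j\in X$.
\end{enumerate}
\end{proposition}

\begin{proof}
A shorter path with the same endpoints has fewer edges than $\gamma$ in some hyperplane. By Lemma \ref{lemma:sums}\ref{item:endpoints}, the trace of $\gamma$ on that hyperplane is not reduced. Let $\gamma'$ be a shortest subpath of $\gamma$ with a non-reduced trace on some hyperplane $H$. Then \ref{item:critical} holds by minimality.

Let $K\neq H$ be a hyperplane containing an edge of $\gamma'$. Removing the first edge of $\gamma'$ does not alter the non-empty trace $\gamma'_K$, which is therefore reduced, again by minimality. So $c_K(\gamma')\neq0$, and $K$ is transverse to $H$ by Lemma \ref{lemma:sums}\ref{item:transverse}.

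Now let $i\leq k<j$, write $g_{k+1}=g_kx_u^\alpha$, and let $K$ be the hyperplane of this edge. Conjugation by $g_k^{-1}$ takes $\rho_H$ to $t_k$ and $\rho_K$ to $x_u$, and we have $t_{k+1}=x_u^{-\alpha}t_kx_u^\alpha$. Since $K$ is equal or transverse to $H$, Lemma \ref{lemma:reflections} leaves two possibilities:
\begin{itemize}
\item $x_u$ commutes with $t_k$, and $t_{k+1}=t_k$;
\item $f(H)=f(u)=2$, the product $x_ut_k$ has finite order, and $t_{k+1}=x_ut_kx_u$.
\end{itemize}
The first edge of $\gamma'$ lies in $H$, so $t_i$ is an element of $X$ of order $f(H)$. Hence \ref{item:small} follows by induction on $k$, using Lemma \ref{lemma:elementary} in $(C,X_2)$.
\end{proof}

\section{The FFTP for Dyer groups} \label{sec:fftp}

\subsection{The generating set $X_S$}

\begin{theorem} \label{thm:XS}
The pair $(D,X_S)$ has the FFTP with constant $2Q+2$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{prop:key} to a non-geodesic path $\gamma=(g_0,\dots,g_n)$, and put $\rho:=\rho_H$. If $f(H)<\infty$, every non-zero exponent is admissible, so no sequence of two terms is reduced. If $f(H)=\infty$, the admissible exponents are $\pm1$, and a sequence is reduced unless two consecutive terms cancel. In both cases the critical sequence $\gamma'_H$ is a pair $(\alpha,\beta)$ such that $\alpha+\beta$ is zero or admissible.

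The first and last edges of $\gamma'$ have reflection $\rho$, so $g_{i+1}=\rho^\alpha g_i$, $g_j=\rho^\beta g_{j-1}$ and $t_{j-1}\in X$. In particular,
\[
(\rho^{-\alpha}g_{j-1})^{-1}g_j=t_{j-1}^{\alpha+\beta}
\]
is trivial or a generator. Hence
\[
\delta:=(g_0,\dots,g_i=\rho^{-\alpha}g_{i+1},\ \dots,\ \rho^{-\alpha}g_{j-1},\ g_j,\dots,g_n)
\]
is a path, where $\rho^{-\alpha}g_{j-1}$ and $g_j$ are listed only once if they coincide. It has the same endpoints as $\gamma$ and is shorter by $e\in\{1,2\}$.

We have $\delta(k)=\gamma(k)$ for $k\leq i$ and $\delta(k)=\gamma(k+e)$ for $k\geq j-1$, so at these times the paths are at most $2$ apart. For $i<k<j-1$,
\[
d(\gamma(k),\delta(k))=d(g_k,\rho^{-\alpha}g_{k+1})\leq 1+|t_{k+1}^{-\alpha}|\leq 2Q+2,
\]
because $t_{k+1}^{-\alpha}$ is an elementary reflection of $(C,X_2)$ or a generator, by Proposition \ref{prop:key}\ref{item:small}.
\end{proof}

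It remains to compare $Q$ with the constant of \cite{Howarth}. The \textit{infinite-vertex double} $\td$ is the Dyer group obtained by splitting each vertex of $\GG$ labelled $\infty$ into two non-adjacent vertices labelled $2$, each of which inherits the edges of the old vertex and their labels. Let $\tX_2\supseteq X_2$ be its set of standard generators of order $2$, and $\tC:=\langle\tX_2\rangle$. The Parallel Wall constant of $\td$, as specified at the end of \cite[Section 3]{Howarth}, is $\tQ:=Q(\tC,\tX_2)$.

\begin{lemma} \label{lemma:constants}
We have $Q\leq\tQ$.
\end{lemma}

\begin{proof}
All edges at the new vertices are labelled $2$, so killing the new generators gives a retraction $\pi\colon\tC\to C$, which does not increase length. Let $t$ be an elementary reflection of $C$. The edges that a wall of $\tC$ has in $\cy(C,X_2)$, if any, form a wall of $C$. Each wall of $\tC$ is therefore avoided by some path in $\cy(C,X_2)$ from $1$ to $M_t$, so $t$ is elementary in $\tC$. Hence $w^{-1}tw\in\tX_2$ for some $w\in\tC$ of length at most $\tQ$. Applying $\pi$ and using $t\neq1$, we get $\pi(w)\in M_t$. Thus $d(1,M_t)\leq\tQ$ in $C$.
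\end{proof}

This completes the proof of Theorem \ref{thm:intro-XS}.

\begin{remark}
One may instead let $\tQ$ be any constant for which Howarth's Parallel Wall Theorem holds in $\td$. The hyperplanes in that statement are the sets of edges with a given reflection \cite[Section 3.1]{Howarth}, so the proof of Lemma \ref{lemma:constants}, with $\td$ in place of $\tC$, still gives $Q\leq\tQ$.
\end{remark}

\subsection{The standard generating set}

Let $F$ be the largest finite vertex label different from $2$, or $0$ if there is none.

\begin{theorem} \label{thm:standard}
The pair $(D,X^{\pm1})$ has the FFTP with constant $\max\{2Q,\lfloor F/2\rfloor\}+2$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{prop:key} to a non-geodesic path $\gamma$, and put $q:=f(H)$. The admissible exponents are now $\pm1$. If two consecutive terms of the critical sequence $\gamma'_H$ cancel, they form the whole sequence, and the construction and estimate in the proof of Theorem \ref{thm:XS} apply unchanged. Otherwise $3\leq q<\infty$, and $\gamma'_H$ consists of $p:=\lfloor q/2\rfloor+1$ copies of some $\varepsilon=\pm1$. In this case $t_i=\dots=t_j=x_v$ for some $v$. So $x_v$ commutes with every letter of $\gamma'$, and the $p$ edges of $\gamma'$ in $H$ are labelled $x_v^\varepsilon$. Replace $q-p$ of these $p$ letters by $x_v^{-\varepsilon}$, and the other $2p-q\in\{1,2\}$ by a pause. The $k$-th vertex of the resulting sequence lies in $g_k\langle x_v\rangle$, hence within $\lfloor q/2\rfloor$ of $g_k$. It equals $g_k$ for $k\leq i$, and also for $k\geq j$, since $-(q-p)\varepsilon=p\varepsilon$ in $\ZZ_q$. Removing the pauses shifts the parametrisation by at most $2$. This gives a shorter path with the same endpoints, at distance at most $\lfloor q/2\rfloor+2$ from $\gamma$ at all times.
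\end{proof}

Since the FFTP implies that there are finitely many cone types, Theorems \ref{thm:XS} and \ref{thm:standard} have the following consequence.

\begin{corollary} \label{cor:cannon}
For every Dyer group $D$, both $(D,X_S)$ and $(D,X^{\pm1})$ are Cannon pairs.
\end{corollary}

\end{document}
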